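\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
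\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title{On the K\"unneth theorem for $\TP$ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend the K\"unneth theorem for $\TP$ of smooth and proper dg categories, in the strong form of Antieau, Mathew, and Nikolaus, from perfect fields to all perfectoid rings and all $p$-torsion-free quasiregular semiperfectoid rings. The tensor product does not have to be completed. We also prove the analog for periodic cyclic homology over every commutative ring. Over $\ZZ_p$, the K\"unneth formula for $\TP$ fails even modulo $p$.

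\medskip\noindent
\textbf{Mathematics Subject Classification.} 14F30, 16E40, 19D55.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $S$ be a commutative ring, and let $\cC$ be an $S$-linear dg category. We write $\THH(\cC)$ for its \emph{$p$-completed} topological Hochschild homology, and set $\TC^-(\cC)=\THH(\cC)^{hS^1}$ and $\TP(\cC)=\THH(\cC)^{tS^1}$. By \cite{BMS2}, one can view $\TP$ as a noncommutative form of crystalline cohomology when $S$ is a perfect field, and of $A_{\inf}$-cohomology when $S$ is perfectoid. It is thus natural to ask for finiteness and for a K\"unneth formula when $\cC$ is smooth and proper.

As in \cite{AMN}, call an object of a stable symmetric monoidal $\infty$-category \emph{perfect} if it lies in the thick subcategory generated by the unit. Over a perfect field, Blumberg and Mandell \cite{BM} proved both finiteness and the K\"unneth formula. Their theorem was strengthened as follows.

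\begin{theorem}[Antieau--Mathew--Nikolaus \cite{AMN}]\label{old}
If $\cC$ is smooth and proper over a perfect field $k$ of characteristic $p$, then $\THH(\cC)$ is perfect in $\Mod_{\THH(k)}(\Sp^{BS^1})$.
\end{theorem}

This is deduced from \cite[Theorem 2.15]{AMN}: every dualizable object of $\Mod_B(\Sp^{BS^1})$ is perfect if $\pi_*B$ is even and is a regular noetherian ring of finite Krull dimension. That criterion also applies to $\THH$ of discrete valuation rings relative to $\mathbb S[z]$. From this Matsumoto \cite{M1} obtained perfectness over $\cO_C$ for categories that are defined over a discrete valuation subring; see \cite{M2} for related finiteness results over overconvergent period rings. The criterion says nothing about general categories over a perfectoid ring, since such rings are rarely noetherian.

In this paper, we replace regularity by the cyclotomic structure. Recall that the quasiregular semiperfectoid rings of \cite{BMS2} include all perfectoid rings and form a basis of the quasisyntomic topology.

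\begin{theorem}\label{main}
Let $\cC$ be a smooth and proper dg category over a quasiregular semiperfectoid ring $S$.
\begin{enumerate}
\item If $S$ is perfectoid or $p$-torsion-free, then $\THH(\cC)$ is perfect in $\Mod_{\THH(S)}(\Sp^{BS^1})$.
\item For every $S$, the object $\THH(\cC)/p$ is perfect.
\end{enumerate}
\end{theorem}

A thick subcategory argument gives the K\"unneth theorem.

\begin{corollary}\label{kunneth}
In case 1, let $\cD$ be any $S$-linear dg category and let $H\subseteq S^1$ be a closed subgroup. Then $\THH(\cC)^{tH}$ is a perfect $\THH(S)^{tH}$-module, and
\[
\THH(\cC)^{tH}\otimes_{\THH(S)^{tH}}\THH(\cD)^{tH}\longrightarrow\THH(\cC\otimes_S\cD)^{tH}
\]
is an equivalence, where the tensor product is not completed. Both statements also hold for $hH$. In case 2, these maps are $p$-adic equivalences.
\end{corollary}

We do not know whether part 1 of Theorem~\ref{main} holds for every quasiregular semiperfectoid ring. The additional hypothesis enters only through Lemma~\ref{inject}. For perfectoid rings, the proof also describes the homotopy groups.

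\begin{theorem}\label{bkf}
If $\cC$ is smooth and proper over a perfectoid ring $S$, then each $\TP_j(\cC)[1/p]$ is a finite projective $W(S^\flat)[1/p]$-module. If $S=\cO_C$ for a complete algebraically closed nonarchimedean extension $C$ of $\QQ_p$, then $\TP_j(\cC)$ is a Breuil--Kisin--Fargues module.
\end{theorem}

Our starting point is that a dualizable cyclotomic module is built in finitely many steps from completed free modules of infinite rank (Theorem~\ref{resolution}). Over a noetherian ring such modules are flat, and this quickly gives the next result. It was known for regular rings of finite dimension \cite{AMN} and for $\QQ$-algebras \cite{Mathew}.

\begin{theorem}\label{hh}
If $\cC$ is smooth and proper over any commutative ring $R$, then the (uncompleted) Hochschild homology $\HH(\cC/R)$ is perfect in $\Fun(BS^1,\Mod_R)$. In particular, $\mathrm{HP}(\cC/R)$ is a perfect $R^{tS^1}$-module, commutes with arbitrary base change, and satisfies the K\"unneth formula.
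\end{theorem}

For Theorem~\ref{main}, the passage from infinite to finite rank is the main difficulty. Modulo $p$, we descend from products of valuation rings and use that the Frobenius is contracting. After inverting $p$, we use Adams operations to represent $\TP(\cC)$ by a $2$-periodic complex of Banach modules, and we show that this complex splits away from finitely many divisors.

Finally, the theorem cannot be extended to all quasisyntomic rings, even in its $p$-adic form.

\begin{theorem}\label{counter}
If $Y$ is an elliptic curve over $\ZZ_p$ with supersingular reduction, then $\TP(Y)\otimes_{\TP(\ZZ_p)}\TP(Y)\to\TP(Y\times_{\ZZ_p}Y)$ is not an equivalence modulo $p$.
\end{theorem}

\section{Dualizable cyclotomic spectra}

In this section, we prove two general facts about dualizable cyclotomic modules and deduce Theorem~\ref{hh}. We begin with a criterion for perfectness. In a presentably symmetric monoidal stable $\infty$-category, write $\Gamma=\Hom(\one,-)$ and
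\[
\kappa(X,Y)=\mathrm{cofib}\big(\Gamma(X)\otimes_{\Gamma(\one)}\Gamma(Y)\to\Gamma(X\otimes Y)\big).
\]
This is exact in each variable and vanishes when $X$ is perfect. For $X$ dualizable, set $\kappa(X)=\kappa(X,X^\vee)$.

\begin{lemma}\label{criterion}
Let $X$ be dualizable and let $f\in\pi_*\Gamma(\one)$.
\begin{enumerate}
\item $X$ is perfect if and only if $\kappa(X)=0$.
\item $X/f$ is perfect if and only if $f$ acts invertibly on $\kappa(X)$. In that case $f$ acts invertibly on every $\kappa(X,Y)$.
\item If $X/f$ is perfect and $f\cdot\id_X$ factors through a perfect object, then $X$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\kappa(X)=0$. Writing $\Gamma(X)$ as a filtered colimit of perfect modules, we can lift the coevaluation to $L\otimes_{\Gamma(\one)}\Gamma(X^\vee)\simeq\Hom(X,L\otimes_{\Gamma(\one)}\one)$ for some perfect $L\to\Gamma(X)$. Thus $X$ is a retract of $L\otimes_{\Gamma(\one)}\one$, which proves 1. Part 2 follows from $\kappa(X/f,Y)\simeq\kappa(X,Y)/f$. In part 3, $f$ acts on $\kappa(X)$ both invertibly and by zero.
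\end{proof}

Let $A$ be a connective, $p$-complete commutative algebra in $p$-typical cyclotomic spectra \cite{NS,AN}. For a $p$-complete commutative algebra $B$ in $\Sp^{BS^1}$, let $\cM(B)\subseteq\Mod_B(\Sp^{BS^1})$ consist of the $p$-complete objects. Cyclotomic $A$-modules will also be $p$-complete, and sums and tensor products in these categories are $p$-completed. Tensor products over $\TC^-$ and $\TP$ are never completed. A cyclotomic $A$-module is \emph{free} if its image in $\cM(A)$ is a sum of copies of $A$. We include in the term \emph{dualizable} that the underlying $A$-module spectrum is perfect. The main example is $\THH(\cC)$ over $A=\THH(S)$ for $\cC$ smooth and proper, with dual $\THH(\cC^{\mathrm{op}})$.

The next proof uses the object corepresenting $\TR$, due to Blumberg and Mandell \cite{BMcyc}, and the connectivity properties of $\TR$ studied in \cite{AN}.

\begin{theorem}\label{resolution}
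Let $X$ be a dualizable cyclotomic $A$-module.
\begin{enumerate}
\item If $B$ is a commutative algebra in $\cM(A)$ with even homotopy groups, then $X\otimes_AB$ lies in the thick subcategory of $\cM(B)$ generated by $\bigoplus_IB$, for some set $I$.
\item If $A$ is even, then $X$ lies in the thick subcategory generated by the free cyclotomic $A$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q=\Sigma^\infty_+\coprod_{n\geq0}S^1/C_{p^n}$, with the Frobenius induced by the homeomorphisms $S^1/C_{p^n}\cong(S^1/C_{p^{n+1}})^{C_p}$. By \cite[Proposition II.1.5]{NS}, the spectrum of cyclotomic maps $Q\to Y$ is
\[
\TR(Y)=Y\times_{Y^{tC_p}}Y^{hC_p}\times_{(Y^{tC_p})^{hC_p}}Y^{hC_{p^2}}\times\cdots.
\]
Suppose $Y$ is $m$-connective. The successive fibers in this tower are the $m$-connective spectra $Y_{hC_{p^n}}$ \cite[Lemma II.4.1]{NS}. Hence $\TR(Y)$ is $m$-connective and $\pi_m\TR(Y)\to\pi_mY$ is onto. It also follows that $\TC(Y)=\mathrm{fib}(1-F\colon\TR(Y)\to\TR(Y))$ is $(m-1)$-connective.

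Thus an $m$-connective cyclotomic $A$-module receives a map from a sum of copies of $\Sigma^mA\otimes Q$ with $(m+1)$-connective cofiber. Starting from $X$ and iterating, we get maps $X\to X_1\to X_2\to\cdots$ where the connectivity of $X_j$ tends to infinity. So does that of $\Hom(X,X_j)=\TC(X^\vee\otimes_AX_j)$. For large $j$ the map $X\to X_j$ is therefore null, and $X$ is a retract of its fiber. So $X$ lies in the thick subcategory generated by a sum of copies of $A\otimes Q$.

Collapsing the orbits gives a cyclotomic map $Q\to\Sigma^\infty_+\mathbb N$, whose cofiber is a sum of $2$-dimensional representation spheres $S^V$. If $B$ is even, the homotopy fixed point spectral sequence for $B\otimes S^V$ degenerates, so $B\otimes S^V\simeq\Sigma^2B$ in $\cM(B)$. Both statements follow.
\end{proof}

The following is a variant of \cite[Propositions 4.6 and 4.7]{AMN} which needs no K\"unneth formula as input. It is an instance of the standard fact that a lax module functor over a rigid monoidal category is strong.

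\begin{proposition}\label{frob}
Let $X$ be a dualizable cyclotomic $A$-module and let $Y\in\cM(A)$. The Frobenius of $X$ induces an equivalence $\alpha_{X,Y}\colon X\otimes_{A,\varphi}Y^{tC_p}\to(X\otimes_AY)^{tC_p}$.
\end{proposition}

\begin{proof}
The maps $\alpha$ are natural in $Y$ and in the cyclotomic module $X$. They satisfy $\alpha_{A,Y}=\id$ and $\alpha_{X\otimes X',Y}=\alpha_{X,X'\otimes Y}\circ(X\otimes\alpha_{X',Y})$. Evaluation and coevaluation are cyclotomic maps, so the triangle identities show that
\[
(X\otimes Y)^{tC_p}\xrightarrow{\mathrm{coev}}X\otimes X^\vee\otimes(X\otimes Y)^{tC_p}\xrightarrow{\alpha}X\otimes(X^\vee\otimes X\otimes Y)^{tC_p}\xrightarrow{\mathrm{ev}}X\otimes Y^{tC_p}
\]
is inverse to $\alpha_{X,Y}$.
\end{proof}

We will twice use To\"en's theorem \cite{Toen} that a smooth and proper dg category over a commutative ring is defined over a finitely generated subring.

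\begin{proof}[Proof of Theorem~\ref{hh}]
Base change preserves perfect objects, so we may assume that $R$ is finitely generated over $\ZZ$. Let $X=\HH(\cC/R)$, and form $\kappa$ in $\Fun(BS^1,\Mod_R)$. Homotopy fixed points commute with uniformly bounded above filtered colimits. By Lazard's theorem, it follows that
\begin{equation}\label{flat}
\kappa(N\otimes_RY,X^\vee)\simeq N\otimes_R\kappa(Y,X^\vee)
\end{equation}
for $Y$ dualizable and $N$ a flat $R$-module with trivial action.

Let $\widehat R$ be the $p$-completion of $R$. As $R$ is noetherian, $N=(\bigoplus_IR)^\wedge_p$ is flat, so $\kappa(N,X^\vee)=0$ by \eqref{flat}. Theorem~\ref{resolution}, applied to $\THH(R)\to\widehat R$, now gives $\kappa(\widehat R\otimes_RX,X^\vee)=0$. By \eqref{flat} again, $\widehat R\otimes_R\kappa(X)=0$. This holds for all $p$, and every maximal ideal of $R$ contains a prime number. Hence $\kappa(X)=0$.
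\end{proof}

\begin{example}
Dualizability alone would not suffice here. Let $R=k[x]/x^2$, and let $X$ be the mixed complex with $R$ in degrees $0$ and $1$ and with both differentials equal to $x$. Then $X^{tS^1}=0$ while $(X\otimes_Rk)^{tS^1}\neq0$, so $X$ is not perfect.
\end{example}

\section{Perfectness modulo $p$}

In this section, we prove part 2 of Theorem~\ref{main}. We treat products of valuation rings, then perfectoid rings, and then the general case.

Let $S$ be quasiregular semiperfectoid and set $A=\THH(S)$. Choose a surjection $P\to S$ from a perfectoid ring. We use the following facts from \cite[Sections 6 and 7]{BMS2} and \cite[Corollary 7.3, Theorems 7.4 and 13.1]{BS}.
\begin{enumerate}
\item[(a)] The groups $\pi_*A$ are even and $p$-completely flat over $S$. The ring $\Lambda=\TC^-_0(S)=\TP_0(S)$ is the Nygaard completion of the initial prism over $S$. It is a $\delta$-ring whose Frobenius is the cyclotomic Frobenius $\varphi$.
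\item[(b)] One has $\TC^-_*(P)=W(P^\flat)[u,t]/(ut-\xi)$, where $|t|=-2$, the element $\xi$ generates $\ker\theta$, and $\varphi(t)=\varphi(\xi)t$. For $Y\in\cM(A)$, the module $\TC^-(Y)=Y^{hS^1}$ is $t$-complete, $\TC^-(Y)/t=Y$, and $\TP(Y)=\TC^-(Y)[1/t]$.
\item[(c)] The map $S\to R$ to the initial perfectoid $S$-algebra $R$ is surjective. The surjection $\Lambda\to W(R^\flat)$ identifies $W(R^\flat)$ with the $(p,\xi)$-completion of $\colim_\varphi\Lambda$.
\end{enumerate}
The Nygaard completion is harmless in (c), because $\varphi$ carries the $n$th step of the Nygaard filtration into $\varphi(\xi)^n\Lambda$.

We write $Y_{S'}$ for base change along $\THH(S)\to\THH(S')$. Set
\[
T=(\Lambda/p)[1/\xi],\qquad K_*(Y)=\pi_*(\TP(Y)/p)[1/\xi].
\]
Since $\TP(P)/p$ is even, $p$ acts on it by zero. Hence $K_j(Y)$ is a $T$-module and $K_*(Y/p)\cong K_*(Y)\oplus K_{*-1}(Y)$. The map $\can\colon\TC^-\to\TP$ is an equivalence after inverting $\xi$, and $\varphi(\xi)\equiv\xi^p$ modulo $p$. So $\varphi$ acts semilinearly on $K_*(Y)$ when $Y$ is cyclotomic and bounded below.

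\begin{lemma}\label{divisors}
Let $X$ be a dualizable cyclotomic $A$-module.
\begin{enumerate}
\item The objects $X/t$ and $X/\varphi^n(\xi)$, for $n\geq1$, are perfect in $\cM(A)$.
\item If $X$ is perfect in $\cM(A)$, then $\TC^-(X)\otimes_{\TC^-(S),\varphi}\TP(S)\simeq\TP(X)$. If moreover $S$ is perfectoid, then $\varphi\colon\TP_j(X)[1/\xi]\to\TP_j(X)[1/\varphi(\xi)]$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
By (b), $t$ acts invertibly on $\kappa(X)$. So $X/t$ is perfect, and $\kappa(X)$ is also the cofiber of the K\"unneth map for $\TP$. For $Y$ bounded below, $\TP(Y)=(Y^{tC_p})^{hS^1}$ by \cite[Lemma II.4.2]{NS}. Proposition~\ref{frob} therefore identifies the cofiber of
\[
\TC^-(X)\otimes_{\TC^-(S),\varphi}\TP(Y)\to\TP(X\otimes_AY)
\]
with $\kappa(X,Y^{tC_p})$. This proves 2. If $X/f$ is perfect, it also shows that the displayed map is an equivalence modulo $\varphi(f)$. Taking $Y=A$ and $Y=X^\vee$, we find that $\varphi(f)$ acts invertibly on $\kappa(X)$. Now start from $f=t$ and iterate.
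\end{proof}

For dualizable $Y,Y'$, let $[Y,Y']_*=\pi_*\Hom_{\cM(A)}(Y,Y')[1/\xi]$, so that $[Y,Y'/p]_*=K_*(Y^\vee\otimes_AY')$.

\begin{definition}
A dualizable cyclotomic $A$-module $X$ is \emph{split modulo $p$} if the composition pairing
\begin{equation}\label{pairing}
[A/p,X/p]_*\otimes_{T[t^{\pm1}]}[X/p,A/p]_*\to[X/p,X/p]_*
\end{equation}
is surjective. Equivalently, $X/p$ becomes a retract of a finite sum of shifts of $A/p$ once $\xi$ is inverted.
\end{definition}

In this case $X/p$ is perfect by Lemma~\ref{criterion}, since $\xi$ acts invertibly on $\kappa(X/p)$ by Lemma~\ref{divisors}. If in addition $\Lambda$ is $p$-torsion-free, then $K_j(X)$ is a finite projective $T$-module, and it commutes with base change to perfectoid $S$-algebras.

From now on, $X=\THH(\cC)$ for $\cC$ smooth and proper over $S$. The use of Fitting ideals in the next proof is modeled on \cite[Proposition 4.3]{BMS1}.

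\begin{proposition}\label{valuation}
Suppose $S$ is perfectoid and is a product of $p$-complete valuation rings with algebraically closed fraction fields. Then $X$ is perfect and split modulo $p$, and each $\TP_j(X)[1/p]$ is a finite projective $\Lambda[1/p]$-module.
\end{proposition}

\begin{proof}
Descend $\cC$ to a finitely generated subring $S_0$. By de Jong's theorem \cite{dJ}, there is a proper surjection $Y\to\Spec S_0$ with $Y$ regular. We first study $\cC$ near a closed point $y\in Y$ whose residue field $k$ has characteristic $p$.

A regular system of parameters $x=(x_1,\dots,x_n)$ at $y$ defines a map to $\mathbb A^n_\ZZ$ which is unramified at $y$. So $y$ has an affine neighborhood $\Spec S_1$ with $S_1=\widetilde S/d$, where $\widetilde S$ is \'etale over $\ZZ[x]$ and $d\equiv p$ modulo $(x)$. Give $\widetilde S^\wedge_p$ the Frobenius lift with $x_i\mapsto x_i^p$. Then $\delta(d)$ is a unit at $y$, and we shrink so that it is a unit. Let $\fA\subseteq\fA_\infty$ be the $(p,d)$-completions of $\widetilde S$ and $\widetilde S[x^{1/p^\infty}]$. This extension is faithfully flat, as $\fA$ is noetherian. The ring $S_\infty=\fA_\infty/d=S_1[x^{1/p^\infty}]^\wedge_p$ is perfectoid, with $W(S_\infty^\flat)=\fA_\infty$.

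Let $B=\THH(S_1/\mathbb S[x])$. As in \cite[Section 11]{BMS2}, its $p$-completed base change to $\mathbb S[x^{1/p^\infty}]$ is $\THH(S_\infty)$. In particular $B$ is a retract of $\THH(S_\infty)$, so it is even. By \'etaleness, $\widetilde S\to\pi_0B$ lifts to $\pi_0B^{hS^1}\subseteq\fA_\infty$. By faithfully flat descent, $d^i$ gives a basis of the $i$th graded piece $\pi_{2i}B$ of this ring. Thus $\pi_*B=(S_1)^\wedge_p[u]$ and $\pi_*B^{tS^1}=\fA[t^{\pm1}]$. By \cite[Theorem 2.15]{AMN}, the object $X_1=\THH(\cC_{S_1}/\mathbb S[x])$ is perfect in $\cM(B)$.

Let $J$ be a Fitting ideal of one of the finitely generated modules $H_j=\pi_j(X_1^{tS^1})$ over $\fA$, or $\overline H_j=\pi_j(X_1^{tS^1}/p)$ over $\fA/p$. Lemma~\ref{divisors} over $S_\infty$ and faithful flatness show that
\begin{equation}\label{fitting}
J\text{ and }\varphi(J)\text{ generate the same ideal after inverting }\varphi(d).
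\end{equation}
For $\overline H_j$, this gives $J=J^2$ in $(\fA/p)[1/d]$. So these Fitting ideals are generated by idempotents, and $\overline H_j[1/d]$ is projective over $(\fA/p)[1/d]$.

For $H_j$, pass to the completion $W(k)[[x]]$ of $\fA$ at $y$. We claim that $J=0$ there if its zero locus $Z\subseteq\Spec W(k)[[x]][1/p]$ is nonempty. Let $D_m$ be the zero locus of $\varphi^m(d)$. The $D_m$ are disjoint, because $\varphi^m(d)-d^{p^m}$ is $p$ times a unit for $m\geq1$. By \eqref{fitting}, $Z$ and $\varphi^{-1}Z$ agree outside $D_1$. Suppose a generic point of $Z$ lies on some $D_m$ with $m\geq1$, and take $m$ maximal. Since $\varphi$ is finite and surjective, this point has a preimage, which is a generic point of $\varphi^{-1}Z$ lying on $D_{m+1}$. It is then a generic point of $Z$, a contradiction. Hence $Z\setminus D_1$ is dense in $Z$, and so $\varphi(Z)\subseteq Z$. The iterates of a closed point of $Z$ converge $p$-adically to the origin, whence $J\subseteq(x)$. Now $\varphi(d)$ is a unit in $W(k)[1/p][[x]]$, so by \eqref{fitting} an inclusion $J\subseteq(x)^m$ implies $J\subseteq(x)^{pm}$. This proves the claim. Consequently there is $g\in\fA$, not vanishing at $y$, such that the $H_j[1/pg]$ are projective.

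Choose an affine neighborhood $U_y\subseteq\Spec S_1$ of $y$ on whose special fiber $g$ is invertible. Finitely many $U_y$ cover the special fiber of $Y$. For each factor $V$ of $S$, the map $\Spec V\to\Spec S_0$ lifts to $Y$, and the lift factors through one of these $U_y$. Splitting $S$ into a finite product, we may assume that $\Spec S\to\Spec S_0$ lifts to a single $U_y$. A choice of $p$-power roots of the $x_i$ gives a map $S_\infty\to S$, under which $g$ becomes a unit in $\Lambda$.

Now $X=X_1\otimes_BA$ is perfect, and $\TP_j(X)[1/p]$ and $K_j(X)$ are finite projective over $\Lambda[1/p]$ and $T$. In particular $K_*(X)$ has projective dimension at most one over $\TP_*(S)[1/\xi]$, so maps out of it can be realized by maps of module spectra. Hence $(\TP(X)/p)[1/\xi]$ is a retract of a finite sum of shifts of $(\TP(S)/p)[1/\xi]$. As $X$ is perfect, it is split modulo $p$.
\end{proof}

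\begin{construction}\label{cover}
Let $R$ be as in (c). Consider the valuations on $R^\flat$ that are bounded by $1$ and whose valuation ring is $\xi$-adically separated. Extend each to an algebraic closure of its field, and let $V_i$ be the $\xi$-completion of the resulting valuation ring. Set $R_0=\prod_iW(V_i)/\xi$. Proposition~\ref{valuation} applies to $R_0$. Let $R_\bullet$ be the $p$-completed \v Cech nerve of $R\to R_0$. It consists of perfectoid rings, and we write $\Lambda_n,T_n$ for the rings $\Lambda,T$ attached to $R_n$.

We need two descent theorems. First, $R\to R_0$ is a $p$-complete arc cover, so the complex $R\to R_\bullet$ is exact \cite[Proposition 8.10]{BS}. Reducing modulo $\xi$ shows that $R^\flat\to R_\bullet^\flat$ is exact too. Second, vector bundles on perfectoid spaces satisfy $v$-descent \cite[Lemma 17.1.8]{SW}. Thus a cartesian cosimplicial finite projective $T_\bullet$-module descends to a finite projective $R^\flat[1/\xi]$-module. Note also that every maximal ideal of the Banach ring $R^\flat[1/\xi]$ is in the image of $\Spec T_0$.
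\end{construction}

\begin{lemma}\label{perfectoid}
If $S=R$ is perfectoid, then $X$ is split modulo $p$.
\end{lemma}

\begin{proof}
For $Y\in\cM(A)$, let $G_n(Y)$ be the fiber of $\TP(Y)/p\to\mathrm{Tot}_n\,\TP(Y_{R_\bullet})/p$. Consider the condition that, for some $c$, all the maps $G_{n+c}(Y)\to G_n(Y)$ vanish on homotopy groups. It defines a thick subcategory (compare \cite{HPS}). For $Y=\bigoplus_IA$, the odd homotopy groups of the augmented cosimplicial spectrum vanish, and the even ones form the $\xi$-completion of the exact complex $\bigoplus_I(R^\flat\to R^\flat_\bullet)$. This completion is exact, since perfect rings have bounded $\xi$-power torsion. So the condition holds for $\bigoplus_IA$ with $c=1$, and by Theorem~\ref{resolution} it holds for $X$.

The condition survives inverting $\xi$, so
\[
(\TP(X)/p)[1/\xi]\simeq\mathrm{Tot}\big((\TP(X_{R_\bullet})/p)[1/\xi]\big).
\]
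By Proposition~\ref{valuation}, $K_j(X_{R_\bullet})$ is cartesian and finite projective. It is therefore $H_j\otimes_TT_\bullet$ for a finite projective $T$-module $H_j$. The spectral sequence of the totalization collapses and gives $K_j(X)=H_j$. The same holds for $\cC^{\mathrm{op}}$ and $\cC^{\mathrm{op}}\otimes_S\cC$. Hence \eqref{pairing} is a map of finitely generated modules whose base change to $T_0$ is the corresponding map for $R_0$. The latter is surjective, so \eqref{pairing} is surjective.
\end{proof}

To pass from $R$ to $S$, we show that $\varphi$ is contracting on the fiber $Z$ of $\THH(S)\to\THH(R)$.

\begin{lemma}\label{contract}
Let $Y$ be a dualizable cyclotomic $A$-module.
\begin{enumerate}
\item For $y\in K_0(Z\otimes_AY)$, some $\varphi^n(y)$ lies in the image of $\xi\cdot\pi_0(\TC^-(Z\otimes_AY)/p)$.
\item Let $j\ll0$. If $y\in K_j(Z\otimes_AY)^r$ satisfies $y=a\varphi(y)$ for a matrix $a\in M_r(T)$, then $y=0$.
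\end{enumerate}
\end{lemma}

\begin{proof}
For any bounded below cyclotomic $Y$, put $N=\TP(Z\otimes_AY)/p$ and $D_j(Y)=\pi_j\,\mathrm{cofib}(N\to N[1/\xi])$. For $j\ll0$ the groups $\pi_jN$ and $D_j(Y)$ agree with their analogs for $\TC^-$. So $\varphi$ acts on them, and $\pi_jN$ is derived $\xi$-complete. We claim that for dualizable $Y$,
\begin{equation}\label{nil}
\varphi\text{ is locally nilpotent on }D_j(Y)\text{ for all }j\ll0.
\end{equation}
This is a thick condition, so by Theorem~\ref{resolution} it suffices to check it for free $Y$.

First let $Y=A$, and put $\fa=\ker(\Lambda\to W(R^\flat))$. Then $\TP_*(Z)=\fa[t^{\pm1}]$, and the Frobenius acts on $\fa t^m$ by $\varphi(\xi)^m\varphi$. The group $D_j(A)$ has a finite filtration by subquotients of the local cohomology along $\xi$ of the complexes $\fa t^m\otimes^L\FF_p$. By (c), $\colim_\varphi\fa$ has zero derived $(p,\xi)$-completion. Hence $\varphi$ is locally nilpotent on this local cohomology.

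Next let $Y$ be free, with basis $e_i\in\TC^-_0(Y)=\TP_0(Y)$. The map $\bigoplus_i\TC^-(Z)e_i\to\TC^-(Z\otimes_AY)$ is an equivalence modulo $(p,t)$. After extending scalars along $\varphi\colon\TC^-(S)\to\TP(S)$, it is an equivalence modulo $(p,\varphi(\xi))$. The Frobenius factors through this extension of scalars. So for $y\in D_j(Y)$ we can write $\varphi(y)$ as a finite sum $\sum z_i\varphi(e_i)$ with $z_i\in D_j(A)$. Then $\varphi^{n+1}(y)=\sum\varphi^n(z_i)\varphi^{n+1}(e_i)$ vanishes for large $n$. This proves \eqref{nil}.

For $j\ll0$ it follows that every element of $\pi_jN[1/\xi]$ has a $\varphi$-iterate coming from $\pi_jN$, and that $\varphi$ is locally nilpotent on the $\xi$-power torsion of $\pi_jN$.

For 1, apply the first statement to $t^m\xi^{-2m-1}y$ with $m$ large, and multiply by $u^m$. We find that $\xi^e\varphi^n(y)$ comes from $\pi_0(\TC^-(Z\otimes_AY)/p)$, where $e=m(1+p+\dots+p^n)-(2m+1)p^n<0$.

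For 2, divide $y$ by a power of $\xi$ to arrange that $a=\xi b$ with $b\in M_r(\Lambda/p)$. Since $y=(a\varphi)^ny$ for all $n$, it lifts to some $z\in(\pi_jN)^r$. The element $z-a\varphi(z)$ is $\xi$-power torsion. After replacing $z$ by $(a\varphi)^nz$ for large $n$, we thus have $z=a\varphi(z)$. The elements
\[
z_n=\xi^{1+p+\dots+p^{n-1}-n}(b\varphi)^nz
\]
satisfy $z_0=z$ and $z_n=\xi z_{n+1}$. Derived $\xi$-completeness gives $z=0$.
\end{proof}

\begin{theorem}\label{modp}
For every quasiregular semiperfectoid $S$, the module $X$ is split modulo $p$. In particular, $X/p$ is perfect.
\end{theorem}

\begin{proof}
Let $Y$ be $(A/p)^\vee\otimes_AX$ or $(X/p)^\vee$, so that $K_*(Y)$ is one of the factors on the left of \eqref{pairing}. By Lemmas~\ref{perfectoid} and~\ref{divisors}, $K_j(Y_R)$ is finitely generated over the quotient $R^\flat[1/\xi]$ of $T$, and $\varphi$ is bijective on it. A vector $s$ of generators therefore satisfies $s=a\varphi(s)$ for a matrix $a$ over $T$. So does its boundary in $K_{j-1}(Z\otimes_AY)$, which then vanishes for $j\ll0$ by Lemma~\ref{contract}. By periodicity, $K_*(Y)\to K_*(Y_R)$ is surjective.

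The image of \eqref{pairing} is a $\varphi$-stable two-sided ideal. By the previous paragraph and Lemma~\ref{perfectoid}, it contains an element $f$ which becomes the identity over $R$. Lemma~\ref{contract} gives $\varphi^n(f)=1-\xi g$ for some $n$ and some endomorphism $g$ of $X/p$ in $\cM(A)$. This is an automorphism, since $\xi=ut$ acts by zero on the underlying spectrum. So the ideal contains $1$.
\end{proof}

\section{Inverting $p$}

In this section, we prove part 1 of Theorem~\ref{main} and Theorem~\ref{bkf}. We keep the notation above and assume that $S$ is perfectoid or $p$-torsion-free. For a module $N$ over $\Lambda$ or $\TP(S)$, write $N'=N[1/\xi]^\wedge_p$.

\begin{lemma}\label{inject}
The ring $\Lambda$ is $p$-torsion-free, and $\Lambda\to\Lambda'\times\Lambda_0$ is injective.
\end{lemma}

\begin{proof}
If $S$ is perfectoid, then $\Lambda=W(R^\flat)$ embeds in $\Lambda_0=W(R_0^\flat)$. Suppose $S$ is $p$-torsion-free. The Nygaard filtration on $\Lambda$ is complete, and its graded pieces $\pi_{2i}A$ are $p$-torsion-free. On them $\xi$ acts by $u$, which is injective with $p$-completely flat cokernel $\pi_{2i}\HH(S/P)^\wedge_p$ \cite[proof of Theorem 7.1]{BMS2}. So $(p,\xi)$ is a regular sequence in $\Lambda$, and $\Lambda\to\Lambda'$ is injective.
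\end{proof}

We will also use that \emph{$T\to T_0$ kills no nonzero idempotent}. Indeed, such an idempotent dies in $R^\flat[1/\xi]\subseteq T_0$ and is fixed by $\varphi$. By Lemma~\ref{contract} it comes from $\xi\Lambda$, so its complement is a unit.

\begin{proposition}\label{etale}
The $\Lambda'[1/p]$-modules $\pi_j\TP(X)'[1/p]$ are finite projective, and $\TP(X)'\otimes_{\TP(S)'}\TP(X^\vee)'\simeq\TP(X\otimes_AX^\vee)'$.
\end{proposition}

\begin{proof}
Consider finite projective $T$-modules $H$ with an isomorphism $\varphi^*H\cong H$. The cokernel of a map of such objects is projective, since its Fitting ideals satisfy $J=J^2$. So kernels, images, and cokernels are objects of the same kind, and they commute with base change.

The $p$-Bockstein spectral sequence of $\TP(X)'$ starts from $K_*(X)$, which is such an object by Theorem~\ref{modp} and Lemma~\ref{divisors}. Its differentials commute with $\varphi$. Hence all its pages and the images of all its differentials are finite projective and commute with base change to $T_0$. By Proposition~\ref{valuation}, some $p^N$ times the identity of $\TP(X_{R_0})$ factors through a finite free module. So over $T_0$ the differentials $d_r$ vanish for $r>N$. By the remark on idempotents, they vanish over $T$.

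Let $H=\pi_j\TP(X)'$. It follows that $p^NH[p^\infty]$ is divisible, hence zero, since $H$ is derived $p$-complete. So $H[p^\infty]$ has a finite filtration whose quotients are the images of the $d_r$. The quotient $H/H[p^\infty]$ is $p$-complete and $p$-torsion-free, and its reduction is the last page, so it is finite projective over $\Lambda'$. Thus $H$ has a finite resolution by finite projective modules, and $\TP(X)'$ is a perfect $\TP(S)'$-module. Both sides of the K\"unneth map are therefore $p$-complete, and it is an equivalence modulo $p$ by Theorem~\ref{modp}.
\end{proof}

Next we represent $X$ by an infinite matrix.

\begin{construction}\label{matrices}
By Theorem~\ref{resolution}, $X$ lies in the thick subcategory of $\cM(A)$ generated by $F=\bigoplus_IA$, for some infinite set $I$. Put
\[
F^\vee=\prod\nolimits_IA,\qquad E=\End_A(F)=\prod\nolimits_IF,\qquad E_c=F\otimes_AF^\vee.
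\]
The Tate construction commutes with products of connective spectra, so $E$ is a cyclotomic $\mathbb E_1$-algebra over $A$, and $E_c\to E$ is a map of bimodules. The groups $\pi_*A$ have bounded $p$-power torsion. So $E$ and $E_c$ are even, and their homotopy groups embed in $I\times I$ matrices over $\pi_*A$. The same then holds after applying $\TC^-$ or $\TP$.

In particular, $\cB=\TC^-_0(E)=\TP_0(E)$ is a $p$-complete ring of matrices over $\Lambda$, on which $\varphi$ acts entrywise. When $S$ is perfectoid, it consists of the matrices whose columns tend to zero $(p,\xi)$-adically. Set $\cA=\cB[1/p]$ and $\cA'=\cB'[1/p]$, and let $\cA_n$ be the ring $\cA$ attached to $R_n$. Let $e$ be a diagonal matrix unit, so that $e\cA e=\Lambda[1/p]$. We have two-sided ideals
\[
\cF=\cA e\cA,\qquad\cK=\TP_0(E_c)[1/p]
\]
of $\cA$, which one can think of as the operators of finite rank and the compact operators.

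Modulo $p^k$ and $t^m$, each element of $\TC_0^-(E_c)$ has finitely many nonzero rows. Since $\varphi(t)=\varphi(\xi)t$, it follows that for each $c\in\cK$ there is an $N$ with
\begin{equation}\label{compact}
\varphi(c)\in\cF+p^k\cB+\xi^mp^{-N}\cB\quad\text{for all }k,m.
\end{equation}
\end{construction}

The next lemma is an instance of the principle, going back to Deligne and Sullivan, that purity implies formality; see \cite{CH}.

\begin{lemma}\label{formal}
After inverting $p$, the rings $\TC^-(E)$, $\TP(E)$, $\TP(E)'$ and the bimodule $\TP(E_c)$ are equivalent to their homotopy groups with zero differential. These equivalences are compatible with $\can$, with $\varphi$, with the maps $\TP(E_c)\to\TP(E)\to\TP(E)'$, and with $S\to R_0$.
\end{lemma}

\begin{proof}
Let $\ell=1+p$. The $\ell$-fold cover of the circle is the identity on $C_p$ and induces a map of cyclotomic $\mathbb E_\infty$-rings $A\to\ell^*A$. Restriction along this cover does not change $\TC^-$ or $\TP$ of bounded below $p$-complete objects. This gives the Adams operation $\psi$, which commutes with $\can$ and $\varphi$ and acts on $\TP_{2n}(S)$ by $\ell^n$ \cite[Section 9.4]{BMS2}. The formation of $E$ and $E_c$ commutes with $\ell^*$, so $\psi$ acts on the whole diagram in the statement. Its action on homotopy groups is entrywise.

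After inverting $p$, each term is therefore a \emph{pure} object of $D(\QQ[\psi^{\pm1}])$: it is even, and $\psi=\ell^n$ on $\pi_{2n}$. The ring $\QQ[\psi^{\pm1}]$ is hereditary, and there are no maps or extensions between different eigenvalues. Hence the symmetric monoidal functor $(V_n)\mapsto\bigoplus_nV_n[2n]$, with $\psi=\ell^n$ on $V_n$, is an equivalence from graded vector spaces to pure objects. Passing to algebras and bimodules proves the lemma.
\end{proof}

For $Y$ in the thick subcategory generated by $F$, let $M(Y)=\TP(\Hom_A(F,Y))$. This is a perfect right $\TP(E)$-module, and $M(A)=e\TP(E)$. A thick subcategory argument gives
\begin{equation}\label{morita}
\Hom_{\TP(E)}(M(Y_1),M(Y_2))\simeq\TP(\Hom_A(Y_1,Y_2)),
\end{equation}
and also $M(Y)\otimes_{\TP(E)}\TP(E_c)\simeq\TP(Y\otimes_AF^\vee)$. As $X$ is dualizable, $\Hom_A(F,X)=X\otimes_AF^\vee$. We get
\begin{gather}
M(X)\otimes_{\TP(E)}\TP(E_c)\simeq M(X),\label{nuclear}\\
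\TC^-(X\otimes_AF^\vee)\otimes_{\TC^-(E),\varphi}\TP(E)\simeq M(X).\label{bigfrob}
\end{gather}
For \eqref{bigfrob}, note that $X\otimes_AF^\vee$ is in the thick subcategory generated by $E$, and that $F^\vee$ is a cyclotomic retract of $E$. So the left side is $(X\otimes_{A,\varphi}(F^\vee)^{tC_p})^{hS^1}$, and Proposition~\ref{frob} applies.

The module $M(X\oplus\Sigma X)$ has class zero in $K_0$, so it is built from finitely many free cells without taking retracts \cite{Thomason}. By Lemma~\ref{formal}, its rationalization is a finite cell dg module $M$ over $\cA[t^{\pm1}]$. We view $M$ as a $\ZZ/2$-graded finite free $\cA$-module with a differential $d$. A matrix ring over $\cA$ is the ring $\cA$ for a larger index set, so we will regard $d$ as an element of $\cA$.

Call such a complex \emph{split} if its identity is homotopic to a finite sum of chain maps factoring through shifts of $e\cA$. This is equivalent to
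\begin{equation}\label{split}
1\in\cF+d\cA+\cA d\qquad\text{and}\qquad d\in d\cA d.
\end{equation}
Indeed, if the complex is split, then $1=f+dh+hd$ with $f\in\cF$ and $df=0$, so $d=dhd$. Conversely, the second condition makes the image and kernel of $d$ direct summands. The complex is then the sum of a contractible complex and a module with zero differential, and the first condition puts the projector onto that module in $\cF$.

We use the same terminology over $\cA'$, $\cA_0$, and localizations of $\cA$. By \eqref{morita}, $M$ is split over one of these rings exactly when the coevaluation of $X$ is a finite sum of products of homotopy classes of the corresponding versions of $\TP(X)[1/p]$ and $\TP(X^\vee)[1/p]$. By Propositions~\ref{etale} and~\ref{valuation}, \emph{$M$ is split over $\cA'$ and over $\cA_0$}. Since $\varphi$ acts on both rings, this remains true when $d$ is replaced by $\varphi^n(d)$. Our goal is to prove \eqref{split} in $\cA$ after such a replacement.

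\begin{lemma}\label{fredholm}
After replacing $d$ by $\varphi(d)$, there is $a\in\cA$ with $1-da-ad\in\cF$.
\end{lemma}

\begin{proof}
By \eqref{nuclear}, the cell module $M\otimes_\cA\cA/\cK$ is acyclic, hence contractible. So $1=c+dh+hd$ with $c\in\cK$. Apply $\varphi$ to this equation and rename its terms. Then $c$ commutes with $d$ and has the approximation property \eqref{compact}. We also have $1=f'+dh'+h'd$ with $h'\in\cA'$ and $f'\in\cA'e\cA'$.

Fix $N$ as in \eqref{compact}, so large that $p^N$ clears the denominators of $d,c,h,h'$. Let $k>10N$, and write $x\approx y$ if $x-y\in\cF+p^{k-10N}\cB$. Approximate $f'$ and $h'$ by elements of $\cF[1/\xi]$ and $p^{-N}\cB[1/\xi]$, and clear powers of $\xi$. This gives $m$ and $h_1\in p^{-N}\cB$ with
\[
\xi^m\equiv dh_1+h_1d\pmod{\cF+p^k\cB}.
\]
By \eqref{compact}, we also have $c\equiv\xi^mb$ modulo $\cF+p^k\cB$, for some $b\in p^{-N}\cB$. Multiplying these two congruences by a few elements of $p^{-N}\cB$, we get first
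\[
[d,bc]=[d,b]c\approx[d,\xi^mb]\,b\approx[d,c]\,b=0,
\]
and then $c^2\approx\xi^mbc\approx d(h_1bc)+(h_1bc)d$. On the other hand, $1-c^2=d\,h(1+c)+h(1+c)\,d$. So for $h_2=h(1+c)+h_1bc$, the element $w=dh_2+h_2d$ lies in $1+p\cB+\cF$. It is invertible in $\cA/\cF$ and commutes with $d$. Let $a$ be a lift of $h_2w^{-1}$.
\end{proof}

\begin{proposition}\label{splitting}
For some $n$, the element $\varphi^n(d)$ satisfies \eqref{split} in $\cA$.
\end{proposition}

\begin{proof}
Call an element $x$ of a ring \emph{regular} if $x=xgx$ for some $g$. In view of Lemma~\ref{fredholm}, we must show that some $\varphi^n(d)$ is regular.

\emph{Step 1: reduction to finite rank.} Write $1-da-ad=f_1f_2$ with $f_2\colon M\to L$ and $f_1\colon L\to M$, where $L$ is a finite sum of copies of $e\cA$. Consider the endomorphism $D=d\oplus d\oplus\id_L$ of $M\oplus M\oplus L$, the row $\rho=(1,a,f_1)$, and the column $\sigma=(a,1,f_2)^{\top}$. Then $\rho D\sigma=1$. Define the Schur complement
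\[
\Delta=D-D\sigma\rho D,
\]
which we again regard as an element of $\cA$ by enlarging the index set. Modulo $\cF$ we have $L=0$, $dad=d$, and $da^2d=0$. Multiplying out shows that $\Delta\in\cF$.

The elements $q=\sigma\rho D$ and $q'=D\sigma\rho$ are idempotent, and $\Delta=D(1-q)=(1-q')D$. So $DgD=D$ implies $\Delta g\Delta=\Delta$, while $\Delta g\Delta=\Delta$ implies $D=D(\sigma\rho+(1-q)g(1-q'))D$. Thus $d$ is regular if and only if $\Delta$ is, and this persists under all the ring maps considered here. In particular, $\Delta$ is regular in $\cA'$ and in $\cA_0$.

\emph{Step 2: the rank.} Let $J_r\subseteq\Lambda[1/p]$ be the ideal generated by all determinants $\det(\lambda_i\Delta v_j)_{1\leq i,j\leq r}$ with $\lambda_i\in e\cA$ and $v_j\in\cA e$. Define $J'_r$ and $J_{r,0}$ in the same way using $\cA'$ and $\cA_0$. If $\Delta=\Delta g\Delta$ in $\cA'$, then $\Delta g$ is an idempotent in $\cA'e\cA'$. So $\Delta\cA'e$ is a finite projective $\Lambda'[1/p]$-module, compatible with base change, and each linear form on it comes from $e\cA'$. We call its rank the rank of $\Delta$ over $\cA'$. The ideal $J'_r$ is then generated by the idempotent of the locus where the rank is at least $r$. The same holds for $\cA_0$ and $\cA_1$.

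Idempotents of $W(B)[1/p]$, for a perfect ring $B$, correspond to idempotents of $B$. The rank over $\cA_0$ has the same two pullbacks to $\cA_1$. By exactness of $R^\flat\to R_\bullet^\flat$, its level sets are given by idempotents of $R^\flat$. By (c), these come from $\Lambda$. Splitting $\Lambda$ into a finite product, we may assume that the rank over $\cA_0$ is a constant $r$.

Let $\epsilon\in\Lambda'[1/p]$ be the idempotent of the locus where the rank over $\cA'$ differs from $r$. It vanishes in $\Lambda_0'[1/p]=W(T_0)[1/p]$. Since $T\to T_0$ kills no nonzero idempotent, it already vanishes in $W(T_\perf)[1/p]$. As $W(T_\perf)=(\colim_\varphi\Lambda')^\wedge_p$, some $\varphi^n(\epsilon)$ lies in $p\Lambda'$ and is therefore zero. Replacing $\Delta$ by $\varphi^n(\Delta)$, we may assume that the rank over $\cA'$ is also $r$. By Lemma~\ref{inject}, we then have $J_{r+1}=0$. This stays true if we apply $\varphi$ to $\Delta$ again.

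\emph{Step 3: the unit ideal.} Let $\Lambda_\perf=(\colim_\varphi\Lambda)^\wedge_p=W((\Lambda/p)_\perf)$. We claim that $J_r$ generates the unit ideal of the Banach algebra $\Lambda_\perf[1/p]$. If not, $J_r$ is killed by a map $x\colon\Lambda_\perf\to\cO_C$, where $C$ is a complete algebraically closed nonarchimedean extension of $\QQ_p$.

If $x(\xi)$ is a unit, then $x|_\Lambda$ extends to $\Lambda'$. Since $\cA[1/\xi]$ is dense in $\cA'$, the extension kills $J'_r=(1)$, which is absurd. Otherwise write $x=\theta\circ W(x^\flat)$ with $x^\flat\colon(\Lambda/p)_\perf\to\cO_C^\flat$. The element $x^\flat(\xi)$ is topologically nilpotent. So $x^\flat$ extends to $R^\flat$, and then to one of the factors $V_i$ of $R_0^\flat$. Thus $x$ extends to a $(p,\xi)$-adically continuous map on $\Lambda_0$. All $r\times r$ minors of the matrix $x(\Delta)$ vanish. By continuity and the Cauchy--Binet formula, $x$ kills $J_{r,0}=(1)$, which is again absurd.

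So $p^N=\sum j_ic_i$ for some $N$, with $j_i\in J_r\cap\Lambda$ and $c_i\in\Lambda_\perf$. Modulo $p^{N+1}$, this equation holds at a finite stage of the colimit. Hence the $\varphi^n(j_i)$ generate the unit ideal of $\Lambda[1/p]$ for some $n$. Replacing $\Delta$ by $\varphi^n(\Delta)$, we have $J_r=(1)$ and $J_{r+1}=0$.

\emph{Step 4: conclusion.} Let $\lambda$ be a column of $r$ elements of $e\cA$, let $v$ be a row of $r$ elements of $\cA e$, and let $G=\lambda\Delta v$. Every determinant obtained by bordering $G$ lies in $J_{r+1}=0$. Expanding these determinants gives, entry by entry,
\[
\det(G)\,\Delta=\Delta\,v\,\mathrm{adj}(G)\,\lambda\,\Delta.
\]
The elements $\det(G)$ generate the unit ideal, so $\Delta$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part 2 is Theorem~\ref{modp}. For part 1, let $U$ be the multiplicative set generated by $p$ and the $\varphi^n(\xi)$ for $n\geq1$. The Frobenius induces an endomorphism of $\cA[U^{-1}][t^{\pm1}]$ with $t\mapsto\varphi(\xi)t$. By \eqref{bigfrob}, $M[U^{-1}]$ is homotopy equivalent to its base change along $\varphi^n$. The differential of that base change is $\varphi^n(d)$, with one of its two components multiplied by a central unit. Such a rescaling does not affect \eqref{split}. So $M[U^{-1}]$ is split by Proposition~\ref{splitting}.

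By \eqref{morita}, there are $w\in U$ and $m\geq0$ such that $t^mw\cdot\id_X$ factors in $\cM(A)$ through a finite sum of shifts of $A$. By Lemma~\ref{divisors} and Theorem~\ref{modp}, $X/t^mw$ is perfect. Lemma~\ref{criterion} shows that $X$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bkf}]
If $S$ is perfectoid, then $\varphi$ is an automorphism of $\cA$. So $M$ itself is split, and $\TP_j(\cC)[1/p]$ is finite projective.

A Breuil--Kisin--Fargues module is a finitely presented $A_{\inf}$-module $H$ with $H[1/p]$ finite projective and with a semilinear bijection $H[1/\xi]\to H[1/\varphi(\xi)]$ \cite[Definition 4.22]{BMS1}. By Lemma~\ref{divisors}, only finite presentation remains. Finite projective $A_{\inf}[1/p]$-modules are free, and the rings $W_n(\cO_C^\flat)$ are coherent \cite[Corollary 4.12, Proposition 3.24]{BMS1}. Choose a rational equivalence $L\to\TP(\cC)$ from a finite free $\TP(S)$-module. Its cofiber $N$ is perfect and $p$-power torsion, so it lies in the thick subcategory generated by $\TP(S)/p$. By coherence, $\pi_jN$ is finitely presented. We conclude from the exact sequence $0\to\pi_jL\to\TP_j(\cC)\to\pi_jN\to0$.
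\end{proof}

\section{A counterexample over $\ZZ_p$}

By Theorem~\ref{main}, $\THH$ of a smooth and proper dg category over $\ZZ_p$ is perfect locally in the quasisyntomic topology. We show that the global K\"unneth formula nevertheless fails. The obstruction is the action of tame inertia on \'etale cohomology.

Let $C$ be the completed algebraic closure of $\QQ_p$ and let $G=\mathrm{Gal}(\overline\QQ_p/\QQ_p)$. For $Y$ smooth and proper over $\ZZ_p$, the spectrum $\TP(Y_{\cO_C})$ has a natural filtration whose graded pieces are the twisted $A_{\inf}$-cohomology complexes $R\Gamma_{A_{\inf}}(Y_{\cO_C})\{n\}[2n]$ \cite[Theorems 1.8 and 1.12]{BMS2}. By the \'etale comparison \cite[Theorem 1.8, Example 4.24]{BMS1}, we get a $G$-equivariant spectral sequence
\begin{equation}\label{ss}
H^i_{\text{\'et}}(Y_C,\FF_p(n))\otimes_{\FF_p}C^\flat\ \Longrightarrow\ \pi_{2n-i}(\TP(Y_{\cO_C})/p)[1/\xi].
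\end{equation}
For a point or a curve, it degenerates for degree reasons.

\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose that the map is an equivalence modulo $p$, and let $X=\THH(Y)/p$. Since $\mathrm{Perf}(Y)$ is self-dual, the K\"unneth map for $\TP(X)$ and $\TP(X^\vee)$ is an equivalence. As in Lemma~\ref{criterion}, the coevaluation lifts to $L\otimes_{\TP(\ZZ_p)}\TP(X^\vee)$ for a perfect $\TP(\ZZ_p)$-module $L$ mapping to $\TP(X)$. By the triangle identity, $\TP(X\otimes N)$ is then a retract of $L\otimes_{\TP(\ZZ_p)}\TP(N)$, naturally in $N\in\cM(\THH(\ZZ_p))$.

Take $N=\THH(\cO_C)/p$ and invert $\xi$. The homotopy groups of $\TP(N)[1/\xi]$ are $0$ or $C^\flat(n)$. Since $L$ is perfect, each $\pi_j\TP(X\otimes N)[1/\xi]$ is a semilinear representation of $G$ of finite length whose simple subquotients are among the $C^\flat(n)$. By \eqref{ss}, for $j=-1$ it contains $V\otimes C^\flat$, where $V=H^1_{\text{\'et}}(Y_C,\FF_p)$. So $V\otimes C^\flat$ contains some $C^\flat(n)$. It therefore has a nonzero vector fixed by the inertia group $I$ of $\QQ_p(\mu_p)$.

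For an open subgroup $I_1\subseteq I$, the field $C^{I_1}$ is discretely valued by the Ax--Sen--Tate theorem. Hence $(C^\flat)^{I_1}=\lim_{x\mapsto x^p}C^{I_1}=\overline\FF_p$. Choosing $I_1$ to act trivially on $V$, we get $(V\otimes C^\flat)^I=V^I\otimes\overline\FF_p$. By \cite[Proposition 12]{Serre}, the inertia group of $\QQ_p$ acts on $Y[p]\cong\FF_{p^2}$ through a surjection onto $\FF_{p^2}^\times$. Its subgroup $I$ of index $p-1$ thus acts by a nontrivial group of scalars. So $V^I=0$, a contradiction.
\end{proof}

\end{document}
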